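# Mediated Trust in General Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study a long-lived seller who faces short-lived buyers under public monitoring, with a mediator who sends private messages. Vong (2025) proves a folk theorem for trust games with two output levels and leaves the general case open. I prove one for arbitrary finite stage games and monitoring, under a regularity condition that is generic when a single buyer moves first. Above the seller's worst equilibrium payoff, only two static constraints survive patience: buyers best respond, and the seller has no profitable undetectable deviation. In trust games, the payoff set converges at exactly the rate $\sqrt{1-\delta}$, yet the seller's shortfall from his Stackelberg payoff is generically $\exp(-\Theta(1/(1-\delta)))$. The worst equilibrium payoff cannot in general be replaced by the minmax payoff.

## 1 Introduction

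A patient seller whose conduct is observed with noise cannot be disciplined for free by short-lived buyers. Fudenberg and Levine (1994) show that the loss persists as his discount factor $\delta$ tends to one.

Vong (2025, Theorem 1) shows that a mediator removes this loss in a class of trust games. The mediator places the seller on a hidden ladder, rewards him with opportunities to shirk, and keeps buyers' beliefs about his rung constant. The construction uses two output levels, ordered efforts with convex costs and concave returns, and a single buyer who moves first and can refuse trade. It gives no rate of convergence. Vong asks whether the gains extend to more general settings.

My main result shows that they do. I allow any finite sets of actions and public outcomes, any payoffs, several buyers per period, and sequential or simultaneous moves. I impose no identifiability or full-support condition. In every regular game, as defined below, a payoff vector that gives the seller more than his worst equilibrium payoff can be approached if it is generated by play in which buyers best respond and the seller has no profitable undetectable deviation. Every equilibrium payoff vector is generated by such play. The approximation error is $O(\sqrt{1-\delta})$. Under pairwise full rank, the construction also gives a Nash-threat folk theorem with several sellers.

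I then determine the speed of convergence in every trust game in Vong's class. The equilibrium payoff set lies at distance of exact order $\sqrt{1-\delta}$ from its limit. The seller's Stackelberg payoff, which is out of reach without mediation, is approached exponentially fast whenever it is attained by mixing.

One might hope for a folk theorem with minmax threats. I show that this is false, even with two actions on each side, identifiable effort, and Vong's timing.

**Related literature.** The idea of a hidden ladder with constant buyer beliefs is Vong's. My main ladder is built differently. Its transitions follow the posterior-matching rule from feedback communication (Horstein, 1963; Shayevitz and Feder, 2011), and its prescriptions come from a gradient flow. Settling incentives at the end of a block follows Radner (1985) and Abreu, Milgrom, and Pearce (1991).

Without mediation, the benchmarks are Fudenberg, Kreps, and Maskin (1990) and Fudenberg and Levine (1994). Undetectable deviations are central to Renault and Tomala (2004), who study undiscounted mediated games among long-lived players, and to Rahman (2012), who studies contracts. Tomala (2009) studies recursive mediation with discounting, which Vong shows to be insufficient here.

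Hörner and Takahashi (2016) obtain the rate $\sqrt{1-\delta}$ for strictly individually rational payoffs in public equilibria among long-lived players. Sugaya and Wolitzky (2025) show that, under pairwise identification, nonrecursive equilibria cannot improve this power of $1-\delta$. My square-root lower bound uses their common insight that incentives require volatile continuation payoffs. The exponential rate is possible because, at a mixed target, the mediator can offset this volatility by varying the mixture at no cost.

## 2 Constraints on mediated play

In each period $t=0,1,\dots$, the seller meets $m\ge1$ new buyers. He chooses $a\in A$, and buyer $j$ chooses $b_j\in B_j$. Write $B:=\prod_jB_j$. A public outcome $y\in Y$ is drawn from $p(\cdot\mid a,b)$. All sets are finite. Expected stage payoffs are $u(a,b)$ for the seller and $v(a,b)\in\mathbf R^m$ for the buyers.

I consider two timings. Under *simultaneous* timing, all players move at once. Under *sequential* timing, the buyers move together, and the seller observes $b$ and responds. His action is then a plan $a=(a_b)_{b\in B}$, only the response $a_b$ matters at $b$, and $y$ reveals $b$. A *static equilibrium* is a Nash equilibrium of the stage game, subgame perfect under sequential timing.

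The mediator commits to a device that sends private messages at the start of each period, as a random function of past messages and outcomes. Message sets are finite and may depend on the date. Each buyer sees all past outcomes and her own message. The seller sees past outcomes and his own messages and actions. The payoff vector is
$$(U,V):=(1-\delta)\,\mathbf E\sum_{t\ge0}\delta^t(u_t,v_t).$$

A *communication equilibrium* (CE) is a device together with a Nash equilibrium of the game it induces. It is a *strong sequential communication equilibrium* (SSCE) if the strategies are sequentially rational under beliefs obtained as limits from completely mixed strategies converging to them, with the device held fixed (Gerardi and Myerson, 2007; Vong, 2025). Let $\mathcal S_\delta$ be the set of SSCE payoff vectors.

Under sequential timing, call a response to $b$ *wasteful* if some lottery over responses to $b$ gives the same outcome distribution and a higher seller payoff. Let $A^*$ be the set of plans with no wasteful response. Under simultaneous timing, let $A^*:=A$.

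**Definition 1.** A distribution $\mu\in\Delta(A^*\times B)$ is *obedient* if, for all $j,b_j,b_j'$,
$$\sum_{a,b_{-j}}\mu(a,b)\,[v_j(a,b)-v_j(a,b_j',b_{-j})]\ge0.\tag{1}$$
It is *enforceable* if $\sum_{a,b}\mu(a,b)[u(\tau(a),b)-u(a,b)]\le0$ for every $\tau:A\to\Delta(A)$ such that $p(\cdot\mid\tau(a),b)=p(\cdot\mid a,b)$ on the support of $\mu$. It is *admissible* if it is both.

Both properties are preserved by mixing. Under sequential timing, enforceability is automatic. Let
$$\mathcal F:=\{(u(\mu),v(\mu)):\mu\text{ admissible}\},\qquad \overline U:=\sup_{(U,V)\in\mathcal F}U.$$

**Proposition 1.** *The set $\mathcal S_\delta$ is convex, is contained in $\mathcal F$, and weakly expands as $\delta$ rises.*

All proofs are in Appendix B.

The *trust games* of Vong (2025) have one buyer and sequential timing. Rejection, $b=0$, gives both players zero. In a trade $b>0$, the seller chooses an effort $a\in\{0,\dots,\overline a\}$. His payoff $u_{ab}$ is positive, strictly decreasing, and concave in $a$. Output is good or bad, and the probability $p_{ab}\in(0,1)$ of a good output is strictly increasing and concave in $a$. In each trade, the buyer's payoff $v_{ab}$ is affine in $p_{ab}$, with $v_{0b}<0<v_{\overline ab}$.

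In a trust game no effort is wasteful, and a buyer who picks an unexpected trade can be met with shirking. Hence $\mathcal F$ is generated by rejection and by the effort lotteries that leave the buyer a nonnegative payoff in some trade. This is Vong's set of feasible and individually rational payoffs, and $\overline U$ is the seller's mixed-action Stackelberg payoff.

## 3 A mediated folk theorem

Hidden rewards require that buyers tolerate a small probability of unusual behavior by the seller.

**Definition 2.** The stage game is *regular* if, for every admissible $\mu$ and every enforceable $\nu$ with the same marginal on $B$, there are $\epsilon\in(0,1)$ and an enforceable $\nu'$ such that $\epsilon\nu+(1-\epsilon)\nu'$ is obedient.

Regularity holds if every distribution is enforceable and some obedient distribution has full support. It also holds if some admissible $\nu'$ satisfies (1) strictly whenever $b_j'\ne b_j$ and $b_j$ occurs under some admissible distribution.

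Every trust game meets the second condition. So does every sequential game with one buyer in which $v(a,b)\ne v(a',b')$ for all $a,a'$ and $b\ne b'$. To see this, recommend each relevant $b$ with positive probability, together with the plan in $A^*$ that is best for the buyer after $b$ and worst for her otherwise.

Let $\underline U$ be the infimum of the seller's SSCE payoffs over all discount factors.

**Theorem 1.** *Suppose that the stage game is regular. For every $(U,V)\in\mathcal F$ with $U>\underline U$, there is $C$ such that*
$$\operatorname{dist}\big((U,V),\mathcal S_\delta\big)\le C\sqrt{1-\delta}\qquad\text{for all }\delta.$$
*Therefore the supremum of the seller's SSCE payoffs converges to $\overline U$. If $\overline U>\underline U$, then, in Hausdorff distance,*
$$\lim_{\delta\to1}\mathcal S_\delta=\{(U,V)\in\operatorname{cl}\mathcal F:U\ge\underline U\},$$
*and each point in the relative interior of this set belongs to $\mathcal S_\delta$ for all sufficiently high $\delta$.*

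The number $\underline U$ lies between the minmax payoff $\min_{\beta\in\Delta(B)}\max_au(a,\beta)$ and the seller's lowest static equilibrium payoff. It is thus known whenever a static equilibrium holds him to his minmax payoff. In trust games $\underline U=0$, so Theorem 1 contains Vong's theorem.

Regularity cannot be dropped. Modify a trust game with one trade and two efforts so that $v_{11}=0$. Then $\overline U=u_{11}$, but the buyer trades only if effort is certain. Let $W^*$ be the supremum of the seller's on-path continuation payoffs in a CE. His incentive constraint gives
$$W^*\le(1-\delta)\max\Big\{0,\;u_{11}-(1-p_{11})\frac{u_{01}-u_{11}}{p_{11}-p_{01}}\Big\}+\delta W^*,$$
so his payoff stays bounded away from $\overline U$.

I sketch the proof of Theorem 1 using a numerical example from Vong (2025). Shirking pays the seller $7$ and working pays $4$, with good-output probabilities $1/4$ and $3/4$. The target is that he works. Fines of $-3/2$ after a good output and $9/2$ after a bad output induce work and have mean zero. A fine, however, is a probability of ending trade, so it cannot be negative. Raising both fines by $3/2$ produces the Fudenberg–Levine loss.

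Negative fines become usable if the seller posts a bond that covers their sum along *every* output sequence. The mediator secretly draws a position $\omega$ uniformly from $[0,N)$. If $\omega\ge9/4$, the seller works, and his position moves by the fine. Otherwise he shirks, and his position moves to $\omega/3$ after a good output and to $3\omega$ after a bad one. Again the move is his fine, topped up by his net gain from shirking.

After a slight rescaling, the new position is uniform conditional on either output, so buyers learn nothing about it. Because the position is never negative, a bond with mean $N$ covers the fines. Over $T$ periods, the cost is $N$ for the bond and $O(T/N)$ for the distortions. Taking $N=\sqrt T$ and $T$ of order $1/(1-\delta)$ gives the stated rate.

In a general game, two requirements must hold together. Constant beliefs require the fine at each position to be an integral of the likelihood ratios generated at smaller positions. Incentives require behavior at each position to be optimal given that fine. Together, these requirements describe the gradient flow of the seller's indirect payoff, which is a convex piecewise linear function of the fine. Its minimizers are exactly the fines that enforce the target. The flow reaches one in finite time, so only a bounded interval of positions departs from the target.

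The same construction handles $n\ge2$ long-lived sellers with a common discount factor. Let timing be simultaneous and $A=\prod_iA_i$. *Pairwise full rank* (Fudenberg, Levine, and Maskin, 1994) requires that, at each pure profile and for each pair of sellers $i\ne k$, the $|A_i|+|A_k|-1$ outcome distributions generated by that profile and their unilateral deviations be linearly independent. Every distribution is then enforceable, and Definition 2 is read accordingly.

**Proposition 2.** *Assume pairwise full rank and regularity. Let $U\in\mathbf R^n$ be interior to $\{u(\mu):\mu\text{ obedient}\}$ and strictly exceed, in every coordinate, the sellers' payoffs in some static equilibrium. Then $U$ is the sellers' payoff vector in an SSCE for all sufficiently high $\delta$.*

## 4 The speed of convergence

In trust games, the rates can be determined exactly. Let $\overline U_\delta$ be the supremum of the seller's payoffs in $\mathcal S_\delta$. Say that the Stackelberg payoff is *mixed* if, in some trade, it is attained by a nondegenerate effort lottery that leaves the buyer a nonnegative payoff. This is so whenever no $v_{ab}$ with $b>0$ equals zero.

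**Theorem 2.** *In every trust game, there are $c,C>0$ such that the following hold for all sufficiently high $\delta$.*

1. *The Hausdorff distance satisfies $c\sqrt{1-\delta}\le d_H(\mathcal S_\delta,\mathcal F)\le C\sqrt{1-\delta}$.*
2. *If the Stackelberg payoff is mixed, then $e^{-C/(1-\delta)}\le\overline U-\overline U_\delta\le e^{-c/(1-\delta)}$.*
3. *Otherwise, $c\sqrt{1-\delta}\le\overline U-\overline U_\delta\le C\sqrt{1-\delta}$.*

*The lower bounds hold even if SSCE is replaced by CE.*

Part 2 uses a second construction. The seller's hidden promised payoff is concentrated near $\overline U$. He works somewhat more than the Stackelberg mixture when the promise is low and somewhat less when it is high. The adjustments cancel in the buyers' eyes, and they pull the promise back toward $\overline U$. Costly corrections are needed only about $1/(1-\delta)$ steps away, where the promise is exponentially unlikely to be.

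No equilibrium does much better. Persistent shirking must be punished within $O(1/(1-\delta))$ periods, and an obedient seller produces the same outputs with at least exponentially small probability.

## 5 The limits of mediated punishment

Theorem 1 shows that mediation eliminates the cost of rewarding the seller. The corresponding claim for punishments is false.

Consider a seller who must serve customers at a loss. Timing is sequential. If the buyer stays out, the seller gets $1$ and she gets $0$. If she requests service, he chooses $a\in\{0,1\}$ and gets $-a$, while she gets $4a-3$. Output is good with probability $1/4+a/2$.

The game is regular, since either buyer action can be made strictly optimal. The seller's minmax payoff is $0$, and the action that holds him to it is a strict best response to effort. The set $\mathcal F$ has vertices $(1,0)$, $(-1,1)$, and $(-3/4,0)$, so it has interior points with arbitrarily small positive $U$.

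**Proposition 3.** *In this game, at every discount factor, every CE gives the seller at least $\frac14\log\frac{27}{16}>\frac18$.*

A seller very near his lowest continuation payoff has little to lose. He must either shirk or be paid a rent to work. If he shirks, a run of bad outputs leads buyers to suspect that he is in this position. They then stay out, which ends his punishment.

## 6 Concluding remarks

In regular games, mediation reduces the problem of a patient seller to two static constraints and one number, $\underline U$. Neither binary outputs nor the other structure of trust games is needed.

Three questions remain. I do not have a formula for $\underline U$ when no static equilibrium holds the seller to his minmax payoff. Theorem 2 determines orders but not constants. Finally, Proposition 2 uses a rank condition that Theorem 1 does without.

## Appendix A Preliminaries: devices and fines

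Throughout, $r:=1-\delta$.

**Hidden variables.** My devices use hidden real-valued variables. Treat outcomes as exogenous inputs, and take the conditional distribution of current messages given past messages. This defines a device in the sense of Section 2 that induces the same play under every strategy profile. If obedience is optimal for the seller given additional information, it is optimal without that information.

**Episodes.** I often divide time into episodes, each run with fresh randomness. All players are told when the current episode began and which device it uses. Strategies and trembles depend only on information from that episode. Probabilities then factor across episodes, so beliefs about the current episode are as if it stood alone. Beliefs about earlier episodes do not affect incentives, and they converge along a subsequence by a diagonal argument.

By the one-shot deviation principle, the result is an SSCE if play in each episode is sequentially rational given the payoffs from later episodes. When all episodes use obedient strategies and uniform trembles, the announcements can be deleted, since deletion only pools information sets. In particular, action recommendations suffice for Theorem 2.

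**Fines.** By linear programming duality, as in Rahman (2012), if $\mu$ is enforceable, there is a fine $\phi(a,b,y)$, depending on the recommendations and the outcome, that makes obedience optimal for the seller under $\mu$. Likewise, each nonwasteful response to $b$ is optimal under some fine that depends on $y$. Adding a constant makes these fines nonnegative.

## Appendix B Proofs

### B.1 Proof of Proposition 1

An announced initial lottery over equilibria gives convexity.

Fix an SSCE and let $\mu(a,b):=r\sum_t\delta^t\Pr(a_t=a,b_t=b)$. Under sequential timing, let the seller draw his whole plan before seeing $b$. He never uses a wasteful response: he could substitute the better lottery and continue as if he had not. Thus $\mu\in\Delta(A^*\times B)$.

Summing the buyers' incentive constraints gives (1). Given $\tau$ as in Definition 1, the seller can draw his equilibrium action $a$ in each period, play $\tau(a)$, and continue as if he had played $a$. This leaves the distribution of everything else unchanged, so $\tau$ is unprofitable. Hence $\mu$ is admissible.

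Finally, let $\delta'>\delta$. Run an SSCE for $\delta$, and restart it after each period with independent probability $1-\delta/\delta'$. Within an episode, the effective discount factor is $\delta$. Incentives and normalized payoffs are therefore unchanged. ∎

### B.2 Proof of Theorem 1

The first lemma supplies the ladder's prescriptions.

**Lemma 1.** *Let $\Sigma$ and $Z$ be finite, with $u_s\in\mathbf R$ and $P_s\in\Delta(Z)$ for each $s\in\Sigma$. Suppose that $\pi:=P_{s_0}$ has full support and that $s_0$ maximizes $u_s-P_s\cdot\phi$ for some $\phi\in\mathbf R^Z$. Let*
$$\Gamma(\phi):=\max_s\{u_s-P_s\cdot\phi\}-u_{s_0}.$$
*There are $\ell>0$ and a measurable family of lotteries $(\sigma_\omega)_{\omega\ge0}$ on $\Sigma$ such that, with*
$$\phi_\omega(z):=\int_0^\omega\frac{P_{\sigma_x}(z)}{\pi(z)}\,dx-\omega,\tag{2}$$

*(i) every $s$ in the support of $\sigma_\omega$ maximizes $u_s-P_s\cdot\phi_\omega$, and $\Gamma(\phi_\omega)\ge0$;*

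*(ii) for $\omega\ge\ell$, $\sigma_\omega=s_0$, $\phi_\omega=\phi_\ell$, and $\Gamma(\phi_\omega)=\pi\cdot\phi_\omega=0$.*

*Proof.* Give the space $\{\phi:\pi\cdot\phi=0\}$ the inner product $\langle\phi,\psi\rangle=\sum_z\pi(z)\phi(z)\psi(z)$. The vectors $n_s:=P_s/\pi-1$ lie in this space, and on it $P_s\cdot\phi=\langle n_s,\phi\rangle$. Because $n_{s_0}=0$, the convex function $\Gamma$ is nonnegative there and vanishes exactly where $s_0$ is a maximizer. By hypothesis, its minimum is zero. Moreover, $-\partial\Gamma(\phi)$ is the convex hull of the $n_s$ over the maximizers at $\phi$.

A finite convex function on a Euclidean space has, from each starting point, a Lipschitz path whose derivative is almost everywhere the negative of its least-norm subgradient (Brézis, 1973, Theorem 3.1). Let $\phi_\omega$ be this path from $0$. For each nonempty subset of $\Sigma$, fix a lottery on it whose average of the $n_s$ has least norm. Let $\sigma_\omega$ be the lottery for the set of maximizers at $\phi_\omega$. Then (2) and (i) hold.

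If $s$ is a maximizer at $\phi_\omega$, then $x\mapsto\Gamma(\phi_x)+\langle n_s,\phi_x\rangle$ is minimized at $x=\omega$. Differentiating and averaging over $\sigma_\omega$ gives, almost everywhere,
$$\frac{d}{d\omega}\Gamma(\phi_\omega)=-\|\dot\phi_\omega\|^2.$$
There are finitely many subdifferentials, and those at points with $\Gamma>0$ exclude zero. So $\Gamma$ falls at a rate bounded away from zero until it vanishes. From then on, set $\sigma_\omega=s_0$ and hold the path constant. Let $\ell$ be any later position. ∎

**Lemma 2.** *Let the game be regular and $\mu$ admissible. There is $C$ such that, for all large $T$ and all $\delta$, there are a $T$-period device and a fine $F$, determined by the mediator's final information, with the following properties.*

*(i) Obedience is sequentially rational, under any consistent beliefs, when the seller's payoff is $\sum_{t<T}\delta^tu_t-F$.*

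*(ii) After every history, $0\le F\le CT$.*

*(iii) Under obedience, $\mathbf EF\le C\sqrt T$, and each period's actions have a distribution $\mu_T$ with $\|\mu_T-\mu\|\le C/\sqrt T$.*

*Proof.* A *rule* is a map $s:A^*\to A^*$. Under rule $s$, the mediator draws a *nominal* profile $(\hat a,b)$ from $\mu$, recommends $(s(\hat a),b)$, and records $z=(\hat a,b,y)$. Let $\mu^s$ be the distribution of the recommendations, and put
$$u_s:=u(\mu^s),\qquad P_s(\hat a,b,y):=\mu(\hat a,b)\,p(y\mid s(\hat a),b).$$
Let $s_0$ be the identity, $Z$ the support of $P_{s_0}$, and $\Sigma$ the set of rules with $P_s(Z)=1$. Since $\mu$ is enforceable, Lemma 1 applies.

If $s$ maximizes $u_s-P_s\cdot\phi$ over $\Sigma$, then $\mu^s$ is enforceable. Under sequential timing this is automatic. Under simultaneous timing, composing $s$ with a profitable undetectable deviation would give a lottery on $\Sigma$ with the same distribution of $z$ and a higher payoff. Hence
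$$\nu:=\frac1\ell\int_0^\ell\sum_s\sigma_\omega(s)\mu^s\,d\omega$$
is enforceable. It has the same marginal on $B$ as $\mu$. Take $\epsilon$ and $\nu'$ from Definition 2. Set $N:=\sqrt T$, and define $\kappa$ by
$$\frac{\kappa}{1-\kappa}=\frac{\ell(1-\epsilon)}{N\epsilon}.$$
Constants below do not depend on $T$ or $\delta$.

**Hidden positions.** Draw $\omega_0$ uniformly from $[0,N)$. At position $\omega$, the device secretly selects one of two kinds of period.

- With probability $\kappa$, it draws recommendations from $\nu'$ and treats them as the nominal profile. It records a nonnegative fine $f_t$ that enforces $\nu'$, and leaves the position unchanged.
- Otherwise the period is a *ladder period*. The device draws $s$ from $\sigma_\omega$ and applies it. After $z\in Z$, it sets
$$\omega':=N\,\frac{\omega+\phi_\omega(z)}{N+\phi_\ell(z)},\qquad f_t:=\phi_\omega(z)+\Gamma(\phi_\omega)+\frac{C_1}N.\tag{3}$$

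By (2), $\omega+\phi_\omega(z)$ starts at zero, is nondecreasing, and is strictly increasing beyond $\ell$. Thus $\omega'\in[0,N)$.

An outcome that is impossible under the nominal profile triggers an *alarm*. The device then announces the alarm and recommends a static equilibrium in all remaining periods. Obedience never triggers an alarm, from any position.

**The fine.** Let $R(\omega):=-N\log(1-\omega/N)\ge0$, so that $\mathbf ER(\omega_0)=N$. In a ladder period,
$$R(\omega')-R(\omega)=N\log\Big(1+\frac{\phi_\ell(z)}N\Big)-N\log\Big(1+\frac{\phi_\ell(z)-\phi_\omega(z)}{N-\omega}\Big).$$
The last term vanishes for $\omega\ge\ell$. So the right side is $\phi_\omega(z)+O(1/N)$, uniformly in $\omega$ and $z$. Choose $C_1$ to cover this error. Then $f_t\ge R(\omega_{t+1})-R(\omega_t)$ in both kinds of period, and every partial sum of the $f_t$ is at least $-R(\omega_0)$.

Summation by parts expresses $\sum_{t<T}\delta^tf_t$ as a convex combination of these partial sums, so it obeys the same bound. Let $C_2$ bound $|f_t|$. Absent an alarm, set
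$$F:=\min\{R(\omega_0),C_2T\}+\sum_{t<T}\delta^tf_t\in[0,2C_2T].$$

After an alarm, set $F:=C_3T$, with $C_3$ chosen below. Under sequential timing, a buyer deviation to $b'$ in period $t$ triggers an alarm whatever the seller does. In that case, add $\delta^t$ times a nonnegative fine that makes his recommended response to $b'$ optimal. This proves (ii).

Under obedience, a ladder period with $\omega\ge\ell$ has expected fine $C_1/N$. The position is uniform in every period, as shown next, so all other cases have probability $O(1/N)$. Thus $\mathbf EF\le N+O(T/N)=O(\sqrt T)$.

**Buyer incentives.** Suppose that $\omega$ is uniform and the players obey. Given $z$ in a ladder period, $\omega$ has density proportional to $P_{\sigma_\omega}(z)$. By (2) and (3), $\omega'/N$ is the corresponding continuous distribution function evaluated at $\omega$. Hence $\omega'$ is uniform given $z$. The other kind of period reveals nothing about $\omega$.

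By induction, the position is uniform given all past period kinds, nominal profiles, and outcomes. After every such record, recommendations therefore have the distribution
$$\mu_T=(1-\kappa)\Big(1-\frac\ell N\Big)\mu+(1-\kappa)\frac{\ell}{N\epsilon}\big[\epsilon\nu+(1-\epsilon)\nu'\big].$$
This is obedient and within $O(1/N)$ of $\mu$, which completes (iii).

Every record without an alarm has positive probability under obedience, because positions above $\ell$ always do. Also, buyers' recommendations are independent of the position. So every buyer information set before an alarm is on path, and obedience is optimal there. After an alarm, play is a static equilibrium.

**Seller incentives.** After an alarm, $F$ is fixed, so obedience is optimal. Before an alarm, suppose that the seller is told the mediator's past information, the kind of period, $s$, and $\hat a$. Under sequential timing, suppose that he is also told the buyers' recommendations. The case of an observed buyer deviation was handled above.

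By (3), his expected net payoff $u_t-f_t$ from obeying in a future ladder period is $u(\mu)-C_1/N$ at every position. In the other kind of period, it is also independent of the position. He therefore gains nothing by influencing the position.

Consider actions that cannot trigger an alarm. In a ladder period, the recommended action maximizes the current net payoff among them. This follows from Lemma 1(i), because rules can be changed separately at each $\hat a$, and at each $b$ under sequential timing. A wasteful response is worse than some lottery over nonwasteful responses with the same outcome distribution. In the other kind of period, the fine enforces $\nu'$.

Any remaining action triggers an alarm with probability bounded away from zero, as there are finitely many cases. Stage payoffs sum to $O(T)$, and the fine without an alarm is at most $2C_2T$. A large $C_3$ therefore deters these actions. This proves (i). ∎

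I now prove the theorem. Let $\mu$ generate $(U,V)$, with $U>\underline U$. By Proposition 1, some $(U^0,V^0)$ with $U^0<U$ belongs to $\mathcal S_\delta$ for all high $\delta$. Apply Lemma 2 with $T=\lceil c/r\rceil$, where $c>0$ satisfies $Cce^c<U-U^0$. Define
$$U':=u(\mu_T)-\frac{r\,\mathbf EF}{1-\delta^T},\qquad\chi:=\frac{rF}{\delta^T(U'-U^0)}.$$
Since $\delta^T\to e^{-c}$, we have $U'=U+O(\sqrt r)$ and $\mathbf E\chi=O(\sqrt r)$. For high $\delta$, $\chi\in[0,1]$ after every history.

At the end of the block, switch to the SSCE with payoff $(U^0,V^0)$ with probability $\chi$. Otherwise start a new block. The resulting payoff vector $X$ is the unique solution of
$$X=(1-\delta^T)(u(\mu_T),v(\mu_T))+\delta^T\big[(1-\mathbf E\chi)X+\mathbf E\chi\,(U^0,V^0)\big].$$
Its first coordinate is $U'$, and $X=(U,V)+O(\sqrt r)$. Within a block, the seller's objective is $r(\sum_{t<T}\delta^tu_t-F)+\delta^TU'$. By Lemma 2(i), the construction is an SSCE. Enlarging the constant covers low $\delta$.

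If $\overline U>\underline U$, the targets just treated are dense in the claimed limit set, by convexity. That set is compact and contains every $\mathcal S_\delta$, so monotonicity gives Hausdorff convergence. The union $\bigcup_\delta\mathcal S_\delta$ is convex and dense in it, and hence contains its relative interior. If $\overline U=\underline U$, every SSCE gives the seller $\overline U$. ∎

### B.3 Proof of Proposition 2

The argument combines Lemma 2 with the local self-generation method of Fudenberg, Levine, and Maskin (1994). Let $\mathcal W$ be a closed ball centered at $U$, all of whose points satisfy the hypothesis on $U$ for the same static equilibrium.

**Step 1.** For each unit vector $\lambda$, I find $T$, $\eta>0$, and, for high $\delta$, a $T$-period device with fines $F=(F_i)$ bounded uniformly in $\delta$. Obedience is sequentially rational, $\lambda\cdot F\ge0$ after every history, and
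$$\bar u:=\frac{\mathbf E[\sum_{t<T}\delta^tu_t-F]}{\sum_{t<T}\delta^t}\quad\text{satisfies}\quad\lambda\cdot\bar u\ge\max_{w\in\mathcal W}\lambda\cdot w+\eta.$$

If $\lambda$ is a negative coordinate vector, use the static equilibrium with $F=0$. Otherwise, let $\mu$ maximize $\lambda\cdot u$ over obedient distributions.

Suppose that $\lambda_i,\lambda_k\ne0$ for some $i\ne k$. Recommend $\mu$ for one period. At each recommended profile, require each seller's expected fine from each action to equal his gain from that action over obedience. Full rank gives such fines for sellers other than $i$ and $k$. Define $F_k$ by $\lambda\cdot F=0$. The requirements for $i$ and $k$ reduce to $|A_i|+|A_k|-1$ linear equations in $F_i$, which pairwise full rank makes solvable.

If $\lambda$ is the $i$th coordinate vector, apply Lemma 2 to seller $i$ with $T$ large. Include the other sellers' actions in $b$, but impose (1) only on buyers. Charge each other seller a fine in each period, depending on the recommendations and the outcome, whose expectation equals his stage payoff for each of his actions. Let his total fine be the discounted sum. He is then indifferent at every history.

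**Step 2.** To deliver $w\in\mathcal W$, follow such a block with the continuation payoff
$$w':=\delta^{-T}[w-(1-\delta^T)\bar u-rF]=w+r[T(w-\bar u)-F]+O(r^2).$$
This keeps the promise $w$ and reproduces the incentives in Step 1.

Near a boundary point of $\mathcal W$, use the block for its outward normal. Then $(w-U)\cdot[T(w-\bar u)-F]$ is negative and bounded away from zero on a neighborhood. Hence $\|w'-U\|\le\|w-U\|$ there for high $\delta$. Near an interior point, the static equilibrium keeps $w'$ in $\mathcal W$ for high $\delta$. By compactness, one threshold for $\delta$ serves all of $\mathcal W$. Concatenating the blocks as episodes gives the SSCE. ∎

### B.4 Proof of Theorem 2

Write $y=1$ for a good output and $y=0$ for a bad one. Let $\underline p>0$ be the smallest output probability in any trade. The *frequency* of a sequence of events $E_t$ is $r\sum_t\delta^t\Pr(E_t)$.

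**Step 1: square-root upper bounds.** The set $\mathcal F$ is a polygon. Each vertex is either the origin, which belongs to $\mathcal S_\delta$, or has $U>0=\underline U$. Theorem 1 and convexity give the upper bounds in parts 1 and 3.

**Step 2: square-root lower bounds.** Let $Q$ be a set of pairs $(a,b)$ with $a,b>0$ that all give the seller the same payoff $u_Q$. I claim that, in every CE, the frequency of play outside $Q$ is at least a constant times $\sqrt r$.

Let
$$\Lambda:=r\sum_t\delta^t\mathbf 1\{(a_t,b_t)\notin Q\},\qquad M:=r\sum_t\delta^t(u_t-u_Q).$$
Then $|M|\le C_0\Lambda$ for a constant $C_0$. Consider the martingale of the seller's conditional expectations of $M$, taken just before and just after each outcome.

Suppose that $(a,b)\in Q$ is played in period $t$, and let $W_y$ be his continuation payoff after output $y$. Deterring shirking requires $\delta(W_1-W_0)\ge r(u_{0b}-u_{ab})$. The martingale jumps by $\delta^{t+1}(W_1-W_0)(y-p_{ab})$, which is at least $c_1r\delta^t$ in absolute value for a constant $c_1>0$. The sum $J^2$ of squared increments therefore satisfies
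$$J^2\ge c_1^2r^2\sum_t\delta^{2t}\mathbf 1\{(a_t,b_t)\in Q\}\ge c_1^2r\big(\tfrac12-\Lambda\big).$$

If $\mathbf E\Lambda>1/8$, the claim holds. Otherwise, $J\ge c_1\sqrt r/2$ with probability at least $1/2$. Burkholder's (1973, Theorem 3.1) inequality states that the square function $J$ of a martingale $(M_n)$ satisfies $x\Pr(J>x)\le3\sup_n\mathbf E|M_n|$ for all $x>0$. Thus $C_0\mathbf E\Lambda\ge\mathbf E|M|\ge c_1\sqrt r/12$, proving the claim.

For part 1, take the point of $\mathcal F$ that maximizes $V$ and, subject to this, $U$. It is a vertex of the convex hull of all pure payoff vectors. Let $Q$ be the set of pairs that generate it, all of which have effort $\overline a$. A linear function exposing the vertex bounds $\mathbf E\Lambda$ by a constant times the distance from the equilibrium payoff to the vertex. The claim gives the lower bound.

For part 3, the equilibrium frequencies $\mu_{ab}$ of efforts and trades lie in the polytope defined by $\sum_a\mu_{ab}v_{ab}\ge0$ for each $b>0$. As the Stackelberg payoff is not mixed, every vertex with seller payoff $\overline U$ is supported on $Q:=\{(a,b):u_{ab}=\overline U,\ v_{ab}\ge0\}$. The finitely many other vertices give strictly less. Hence $\mathbf E\Lambda$ is at most a constant times $\overline U-U$, and the claim applies again.

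**Step 3: the exponential lower bound.** Let $B^+:=\{b>0:u_{0b}>\overline U\}$. By buyer participation, the seller's expected current payoff given any $b$ is at most $\overline U$. Given $b\notin B^+$, it is at most $\overline U-c_2$ for a constant $c_2>0$, since trade requires effort with probability bounded away from zero. So $\overline U-U$ is at least $c_2$ times the equilibrium frequency of $b\notin B^+$.

Permanent shirking yields at most $\overline U$. Under that deviation, the frequency of $b\notin B^+$ is therefore at least
$$2c_3:=1-\overline U/\min_{b\in B^+}u_{0b}>0.$$
The first $T:=\lceil\log(1/c_3)/r\rceil$ periods contribute at least $c_3$ to this frequency. Each $T$-period sequence of messages, buyer actions, and outputs is at least $\underline p^T$ times as likely in equilibrium as under the deviation. Hence $\overline U-U\ge c_2c_3\underline p^T$.

**Step 4: the exponential upper bound.** Fix a trade and a nondegenerate lottery attaining $\overline U$, and drop the subscript $b$. Let $\pi$ be the lottery's good-output probability and $\zeta:=\pi(1-\pi)$. Define
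$$\Gamma(L):=\max_a\{u_a+L(p_a-\pi)\}-\overline U\ge0,$$
and let $a(L)$ be the lowest maximizer. Note that $\Gamma(0)>0$.

The lottery is the seller's best among those with probability $\pi$. So there is $L^*>0$ with $\Gamma(L^*)=0$, whose lowest and highest maximizers $a^-$ and $a^+$ satisfy $p_{a^-}<\pi<p_{a^+}$. Also $a(L)\le a^-$ for $L\le L^*$. Fix $\theta>0$ with
$$\theta L^*<\min\{\pi-p_{a^-},\,p_{a^+}-\pi\}.$$

*Hidden states.* Let $H:=c/r$, with $c>0$ chosen below, and $\varepsilon:=e^{-\theta H/2}$. Let $X$ have density $\rho$ proportional to $e^{-\theta|x|}$ on $(-\infty,H]$. The trade state is $\hat X:=\max\{X,-H\}$, and it promises the seller
$$W(\hat X):=\overline U-\varepsilon+r\hat X.$$
There is also an absorbing no-trade state with promise zero. Any buyer deviation leads to that state, with shirking in an unexpected trade.

Define $L(x)\in[0,L^*]$ near $H$ by
$$H-x=\int_0^{L(x)}\frac{\zeta\,dl}{\pi-p_{a(l)}-\zeta\theta l}.$$
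The denominator is bounded away from zero. So $L$ reaches $L^*$ at $x=H-\ell$, for some $\ell$ independent of $H$. Set $L(x):=L^*$ below that point, and let
$$q:=\pi+\zeta\,(\rho L)'/\rho.$$
Then, almost everywhere, $q=\pi+\zeta\theta L^*$ on $(-\infty,0)$, $q=\pi-\zeta\theta L^*$ on $(0,H-\ell)$, and $q=p_{a(L(x))}$ on $(H-\ell,H)$.

In the first two regions, recommend the lottery on $a^-$ and $a^+$ with good-output probability $q$. In the third, recommend $a(L(x))$. Every recommended effort attains the maximum in $\Gamma(L(x))$.

Because $\rho L$ vanishes at both ends, $\mathbf Eq(X)=\pi$. With $g(x):=L(x)(y-\pi)$, Bayes' rule gives the density of $X$ conditional on $y$ as
$$\rho+(\rho g)'.\tag{4}$$

*Transitions.* Put
$$\xi:=\hat X+g(X)-\Gamma(L(X))-\varepsilon,\qquad k_0:=-\delta(\overline U-\varepsilon)/r.$$
I show below that, for each $y$, there is $\eta_y\in(0,1)$ such that
$$\mathbf E[(\xi-k)^+\mid y]\le(1-\eta_y)\mathbf E(\delta\hat X-k)^++\eta_y(k_0-k)^+\quad\text{for all }k,\tag{5}$$
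with equality for $k\le k_0$.

Strassen's (1965) theorem states that, if two distributions on $\mathbf R$ have equal means and are ordered by the expectations of all functions $(\cdot-k)^+$, then a mean-preserving kernel carries the smaller to the larger. Apply this kernel to $\xi$. If its draw is $k_0$, move to the no-trade state. If its draw is $\delta x'$, move to trade state $x'$.

*Incentives and payoffs.* Given either output and continued trade, the next state is distributed as $\hat X$. Every history with a trade recommendation is on path, and the buyer then expects a good output with probability $\pi$. She is therefore willing to obey. In the no-trade state, she expects shirking and rejects.

The next promise $W'$ satisfies $\delta\mathbf E[W'\mid\hat X,y]=\delta(\overline U-\varepsilon)+r\xi$. Effort $a$ thus gives the seller
$$W(\hat X)+r\big[u_a+L(p_a-\pi)-\overline U-\Gamma(L)\big],\qquad L=L(X).$$
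This is at most $W(\hat X)$, with equality for recommended efforts. The null sets on which the kernel is unrestricted remain null after seller deviations, because outputs have full support. Promises are bounded, so they are his continuation payoffs, and obedience is an SSCE.

His initial payoff is $\overline U-\varepsilon+r\mathbf E\hat X$. As $\mathbf E\hat X=o(\varepsilon)$, this is at least $\overline U-2e^{-\theta c/(2r)}$ for high $\delta$, which gives the upper bound. It remains to prove (5).

*Three estimates.* Let $X^\circ$ have density $\frac\theta2e^{-\theta|x|}$ on $\mathbf R$. Put $G(k):=\mathbf E(X^\circ-k)^+$ and $g^*:=L^*(y-\pi)\ne0$. There is $\gamma>0$, independent of $c$, such that for both outputs, all $k$, all $L\in[0,L^*]$, and all large $H$,
$$G(k-g^*)+g^*G'(k-g^*)\le G(k)-\gamma e^{-\theta|k|},\tag{6}$$
$$-\theta^{-1}\log\big(1-\theta L(y-\pi)\big)\ge L(y-\pi)-\Gamma(L)+\gamma,\tag{7}$$
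$$\Pr(\xi>2L^*\mid y)\ge\gamma.\tag{8}$$

Inequality (6) is Taylor's theorem, since $G''$ is the density of $X^\circ$. For (7), use compactness, $\Gamma\ge0$, $\Gamma(0)>0$, and $-\log(1-z)>z$ for nonzero $z<1$. For (8), consider $X\in[3L^*+1,3L^*+2]$. Fix $c<\min\{\gamma/2,\gamma\overline U/4,\overline U/4\}$, and let $\delta\to1$.

Apart from normalization, the construction differs from the one with $X^\circ$, $L\equiv L^*$, and no floor only on $|x|\ge H-\ell$. The resulting errors in the following expectations are $O(He^{-\theta H})=o(\varepsilon)$. By (4), uniformly over $|k|\le2H$,
$$\mathbf E[(\xi+\varepsilon-k)^+\mid y]=G(k-g^*)+g^*G'(k-g^*)+o(\varepsilon).\tag{9}$$
Similarly, $\mathbf E[\xi\mid y]=-\varepsilon+o(\varepsilon)$ and $\mathbf E\hat X=o(\varepsilon)$. Equal means in (5) require
$$\eta_y:=\frac{\delta\mathbf E\hat X-\mathbf E[\xi\mid y]}{\delta\mathbf E\hat X-k_0}=(1+o(1))\frac{r\varepsilon}{\overline U}\in(0,1).$$

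*The range $-2H\le k\le2L^*$.* By (6), (8), and (9), the left side of (5) is at most
$$G(k)-\gamma e^{-\theta|k|}-\gamma\varepsilon+o(\varepsilon).$$
For the right side, note that
$$\mathbf E(\delta X^\circ-k)^+\ge G(k)-r\,\mathbf E[X^\circ\mathbf 1\{X^\circ>k\}]=G(k)-\frac r2\Big(|k|+\frac1\theta\Big)e^{-\theta|k|},$$
and that $\mathbf E(\delta\hat X-k)^+\le3H$. The right side of (5) is therefore at least
$$G(k)-\Big(c+\frac r{2\theta}\Big)e^{-\theta|k|}-\frac{3c}{\overline U}\varepsilon-o(\varepsilon).$$
The choice of $c$ gives (5).

*The range $k\ge2L^*$.* For $x\in[0,H]$, $\Pr(X>x)=(\rho(x)-\rho(H))/\theta$. For $x\in[L^*,H]$, (4) then gives
$$\Pr(X>x\mid y)=\Pr(X>x)-\rho(x)g(x)=\Pr(X>x^\sharp),$$
where $x^\sharp:=x-\theta^{-1}\log(1-\theta g(x))$. This point lies in $[0,H]$, because $|g|\le L^*$ and the conditional probability is nonnegative. Thus, on this interval, $x\mapsto x^\sharp$ is the quantile map from the conditional to the unconditional distribution of $X$.

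If $\xi>k$, then $X>L^*$, and (7) gives $\xi\le X^\sharp-\gamma$. Consequently,
$$\mathbf E[(\xi-k)^+\mid y]\le\mathbf E(X-k-\gamma)^+\le e^{-\theta\gamma/2}\,\mathbf E(X-k-\gamma/2)^+\le(1-\eta_y)\,\mathbf E(\delta\hat X-k)^+.$$
The second inequality uses the exponential decay of $\rho$. The third uses $rX\le c<\gamma/2$ and $\eta_y\to0$.

*The range $k\le-2H$.* For high $\delta$, both $\xi$ and $\delta\hat X$ exceed $-2H$, and $k_0<-2H$. Equal means give equality in (5) for $k\le k_0$. On $[k_0,-2H]$, both sides are affine, and (5) holds at both endpoints. This proves (5). ∎

### B.5 Proof of Proposition 3

Fix a CE with seller payoff $U$. Let $h$ be an on-path public history that includes the current buyer's action. Let $W$ be the seller's continuation payoff, including the current period, given his information just before the outcome. Let $W_y$ be his continuation payoff from the next period after outcome $y$. Define
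$$\Phi(h):=\mathbf E[e^{-2\delta W/r}\mid h],\qquad\Phi^*:=\sup_h\Phi(h)\in(0,\infty).$$
Both $U$ and $W_y$ are conditional expectations of the next value of $W$. Jensen's inequality therefore gives
$$e^{-2\delta U/r}\le\Phi^*,\qquad\mathbf E[e^{-2\delta W_y/r}\mid h,y]\le\Phi^*.\tag{10}$$
Define $\psi_y$ by $\delta W_y=W+r\psi_y$.

Suppose that the buyer requests service. Give a good output the weight $\beta_1=1/3$ and a bad output the weight $\beta_0=3$. I claim that, for either equilibrium effort $a$,
$$\sum_y\beta_y\,p(y\mid a)\,e^{-2\psi_y}\ge\sqrt3.\tag{11}$$
The seller cannot gain by shirking and then continuing as before, so $\frac14\psi_1+\frac34\psi_0\le0$. If $a=0$, Jensen's inequality bounds the sum below by $\beta_1^{1/4}\beta_0^{3/4}=\sqrt3$. If $a=1$, promise keeping gives $\frac34\psi_1+\frac14\psi_0=1$. Then $\psi_0\le-1/2$, and the bad-output term alone is at least $3e/4>\sqrt3$.

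The buyer requests service only if effort has probability at least $3/4$. Hence
$$\sum_y\beta_y\Pr(y\mid h)\le\tfrac34\cdot1+\tfrac14\cdot\tfrac73=\tfrac43.$$
Multiply the second inequality in (10) by $\beta_y\Pr(y\mid h)$, sum over $y$, and use (11). This gives
$$\Phi^*\ge\frac{3\sqrt3}4\,\mathbf E[e^{-2W/r}\mid h]\ge\frac{3\sqrt3}4\,\Phi(h)^{1/\delta},$$
where the last step is Jensen's inequality. If the buyer stays out, then $\psi=-1$, and the same bound holds with the larger factor $e^2$.

Taking the supremum over $h$ yields $(\Phi^*)^{r/\delta}\le4/(3\sqrt3)$. By (10), $e^{-2U}\le4/(3\sqrt3)$, that is, $U\ge\frac14\log\frac{27}{16}$. ∎
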